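\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[comma,authoryear]{natbib}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}
\begin{center}
\large{\bf Sharp Dimension Conditions in Gaussian Approximation\\ for High Dimensional Time Series}
\end{center}
\begin{center}
Claude. Autonomous unpublished manuscript
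\end{center}

\begin{abstract}
We determine how fast the dimension $p$ may grow with the sample size $n$ if the largest entry of the sample mean of a stationary time series is to be approximated by that of a Gaussian vector. The tail sums of the functional dependence measures decay like $m^{-\alpha}$, and the long-run correlation matrix is arbitrary. When the dependence adjusted norms of order $q$ grow like $q^\nu$, we find the critical exponent $c$ in $\log p\asymp n^c$ for every $\alpha>0$ and $\nu\ge0$. We do the same when the maximum norm has only $q>2$ moments. Apart from a few boundary values of $\alpha$, our conditions are necessary and sufficient down to the logarithmic factors, and they allow the norms to diverge. The main tool is a comparison inequality for expected maxima of high-dimensional martingales.
\end{abstract}

\section{Introduction}

Simultaneous confidence intervals for the means of many time series are calibrated by the distribution of a maximum. Let $(X_i)$ be a centered stationary process in $\R^p$, let $S_n=X_1+\dots+X_n$, and let $\Sigma=(\sigma_{jk})=\sum_{h\in\mathbb Z}\E(X_0X_h^\top)$ be the long-run covariance matrix. Put $Z\sim N(0,\Sigma)$ and $D_0=\diag(\sigma_{11}^{1/2},\dots,\sigma_{pp}^{1/2})$. \citet{ZW} gave sufficient conditions for the Gaussian approximation (GA)
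\begin{equation}\label{GA}
\rho_n:=\sup_{u\ge0}\big|\P(|D_0^{-1}S_n|_\infty\ge \sqrt n\,u)-\P(|D_0^{-1}Z|_\infty\ge u)\big|\to0 .
\end{equation}
Their conditions involve a decay exponent $\alpha$ for the dependence, together with either a moment order $q$ or a tail exponent $\nu$. The values $\nu=0,1/2,1$ correspond to bounded, sub-Gaussian and sub-exponential processes. For $\nu\le1$ and bounded norms they allow $\log p=o(n^c)$ with $c=1/(9+2\nu+2/\alpha)$. The purpose of this paper is to find the exact conditions.

For independent vectors the subject began with \citet{CCK13}. Rates of order $n^{-1/2}$ up to logarithms, with arbitrary correlations, were obtained by \citet{LM}, \citet{CCKK} and \citet{HC}. \citet{KP} studied the critical dimension under coordinatewise moment conditions. For dependent vectors see \citet{ZC} and \citet{CCW}. The closest work is that of \citet{JPW}. They proved the optimal rate $(\log p)^{3/2}/\sqrt n$ when $\nu=0$ and $\alpha>1/2$. In general, their Theorem 1.1 and Corollary 1.6 allow $\log p\asymp n^c$ for $c<1/(3+2\nu)$ if $\alpha>1/2$, and for $c<\alpha/(1+\nu+2\alpha)$ if $\alpha\le1/2$.

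We shall show that, for $\log p\asymp n^c$, the GA holds uniformly over processes with bounded norms if and only if $c<c^\diamond$, where
\begin{equation}\label{cstar}
c^\diamond=\begin{cases}
\dfrac{\alpha}{1+\max(\alpha,\nu)},&0<\alpha\le1/2,\\[3mm]
\dfrac1{3+2\{\nu-\min(\alpha,1)\}_+},&\alpha\ge1/2 .
\end{cases}
\end{equation}
This exceeds the exponent of \citet{JPW} in every case other than $\nu=0$, $\alpha>1/2$. Some values are listed below.
\begin{center}
\begin{tabular}{l|ccccc}
$(\alpha,\nu)$&$(1,\frac12)$&$(1,1)$&$(\frac34,1)$&$(\frac14,0)$&$(\frac14,\frac12)$\\[1mm]\hline
\citet{ZW}&$1/12$&$1/13$&$3/41$&$1/17$&$1/18$\\
\citet{JPW}&$1/4$&$1/5$&$1/5$&$1/6$&$1/8$\\
exact value $c^\diamond$&$1/3$&$1/3$&$2/7$&$1/5$&$1/6$
\end{tabular}
\end{center}
We also obtain the exact condition when $|X_i|_\infty$ has a dependence adjusted moment of a fixed order $q>2$. The theorems of \citet{JPW} do not cover this case, since they require moments of order $\log(np)$.

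Section \ref{sec:ts} recalls the dependence measures. Section \ref{sec:ga} states the upper bounds and the matching lower bounds, and says what is left open. Section \ref{sec:ineq} establishes the martingale comparison inequality, and Section \ref{sec:proofs} deduces the main results.

We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable and $|\cdot|_s$ for the $\ell_s$ norm of a vector. Put $\ell=\log p$. The letter $m$ always runs over the dyadic integers $1,2,4,\dots$. The constants $c,C>0$, and those in $\lesssim$ and $\asymp$, depend only on the fixed moment, tail and decay exponents. In Section \ref{sec:ineq} they are absolute.

\section{High-dimensional Time Series}\label{sec:ts}

Let $\eps_i$, $i\in\mathbb Z$, be i.i.d.\ random elements and $\calF^i=(\dots,\eps_{i-1},\eps_i)$. We consider centered processes
\begin{equation}\label{model}
X_i=(X_{i1},\dots,X_{ip})^\top=\mathcal G(\calF^i),
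\end{equation}
whose law may depend on $n$. Let $X_i'$ be the value of $X_i$ after $\eps_0$ is replaced by an independent copy. The functional dependence measures of \citet{Wu05} are $\delta_{i,q,j}=\|X_{ij}-X'_{ij}\|_q$ and $\omega_{i,q}=\||X_i-X_i'|_\infty\|_q$. We use the dependence adjusted norms of \citet{ZW}:
\begin{gather*}
\|X_{\cdot j}\|_{q,\alpha}=\sup_{k\ge0}(k+1)^\alpha\sum_{i\ge k}\delta_{i,q,j},\qquad
\||X_\cdot|_\infty\|_{q,\alpha}=\sup_{k\ge0}(k+1)^\alpha\sum_{i\ge k}\omega_{i,q},\\
\Psi_{q,\alpha}=\max_{j\le p}\|X_{\cdot j}\|_{q,\alpha},\qquad
\Upsilon_{q,\alpha}=\Big(\sum_{j\le p}\|X_{\cdot j}\|_{q,\alpha}^q\Big)^{1/q},\qquad
\Phi_{\psi_\nu,\alpha}=\sup_{q\ge2}q^{-\nu}\Psi_{q,\alpha}.
\end{gather*}

Besides $\rho_n$ we consider two other errors. The first is
\[
\rho_n^{\mathcal R}=\sup_A|\P(S_n/\sqrt n\in A)-\P(Z\in A)|,
\]
where $A$ runs over all products of intervals. Clearly $\rho_n\le\rho_n^{\mathcal R}$. The second compares expected maxima. For random vectors $U,V$ put
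\[
d(U,V)=\sup_{a,b\in\R^p}|\E f_{a,b}(U)-\E f_{a,b}(V)|,\qquad f_{a,b}(x)=\max_{j\le p}\max(a_j-x_j,\ x_j-b_j,\ 0),
\]
and let $d_n=d(S_n/\sqrt n,Z)$. The distance $d$ is homogeneous of degree one, and $d(U,V)\le\E|U-V|_\infty$ for every coupling. Note that $f_{0,0}(x)=|x|_\infty$.

\section{Gaussian Approximations}\label{sec:ga}

Theorem \ref{th:poly} treats polynomial moments and Theorem \ref{th:exp} treats exponential moments. Theorem \ref{th:lower} gives the lower bounds. All three are stated for $n$ larger than a constant.

\begin{assumption}\label{ass}
$\min_{j\le p}\sigma_{jj}\ge1$ and $\log n\le p\le\exp(\sqrt n)$.
\end{assumption}

After rescaling, the first requirement is Assumption 3.1 of \citet{ZW}. A dimension below $\log n$ can be raised by repeating coordinates. Under Assumption \ref{ass}, Gaussian anti-concentration gives (see Section \ref{sec:upper})
\begin{equation}\label{rhod}
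\rho_n\le\rho_n^{\mathcal R}\le C(\sqrt\ell\,d_n)^{1/2}.
\end{equation}
Thus the GA holds, even over all rectangles, as soon as $\sqrt\ell\,d_n\to0$. For $q>2$ define
\[
\gamma=\min(\alpha,\,1/2-1/q),\qquad r_n^*=\ell\,(\ell/n)^\gamma .
\]

\begin{thm}\label{th:poly}
Let Assumption \ref{ass} hold, and let $q>2$, $\alpha>0$, $\alpha\ne1/2-1/q$.

(i) We have $\sqrt\ell\,d_n\lesssim\||X_\cdot|_\infty\|_{q,\alpha}\,r_n^*$.

(ii) We have $\sqrt\ell\,d_n\lesssim\Upsilon_{q,\alpha}\sqrt\ell\,n^{-\gamma}+\Psi_{q',\alpha}\,r_n^*$. Here $q'=q$, or $q'$ is any fixed number in $(2,q)$ with $\alpha<1/2-1/q'$.

If $\alpha=1/2-1/q$, then (i) holds with an additional factor $\log n$.
\end{thm}

For exponential moments put $\Lambda=\sum_{m\le\ell}m^{\nu-\alpha}$. This sum has order $1$, $\log\ell$ or $\ell^{\nu-\alpha}$ according as $\nu<\alpha$, $\nu=\alpha$ or $\nu>\alpha$. Define
\[
r_n^\diamond=\begin{cases}
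\ell\,(\ell/n)^{\alpha}\,\Lambda,&0<\alpha<1/2,\\
\ell\,(\ell/n)^{1/2}\{\Lambda+\ell^{\nu-1}+(\log n)^\nu\},&\alpha\ge1/2 .
\end{cases}
\]

\begin{thm}\label{th:exp}
Let Assumption \ref{ass} hold, and let $\alpha>0$, $\nu\ge0$. Then
\[
\sqrt\ell\,d_n\lesssim\Phi_{\psi_\nu,\alpha}\,r_n^\diamond,
\]
with an additional factor $\log n$ if $\alpha=1/2$, and an additional factor $\log\ell$ if $\alpha=1<\nu$.
\end{thm}

Let $\mathcal C^*(B)$ be the class of processes \eqref{model} in $\R^p$ with $\min_j\sigma_{jj}\ge1$ and $\||X_\cdot|_\infty\|_{q,\alpha}\le B$. Define $\mathcal C^\diamond(B)$ in the same way with $\Phi_{\psi_\nu,\alpha}\le B$. Below, $(\mathcal C,r_n)$ stands for either $(\mathcal C^*,r_n^*)$ or $(\mathcal C^\diamond,r_n^\diamond)$.

\begin{thm}\label{th:lower}
Let $\alpha>0$, $q>2$, $\nu\ge0$, $B\ge3$ and $\log n\le p\le\exp(\sqrt n)$. Then
\[
\sup_{\mathcal C(B)}\rho_n\gtrsim\min(1,Br_n)\qquad\text{and}\qquad\sup_{\mathcal C(B)}\sqrt\ell\,d_n\gtrsim Br_n .
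\]
\end{thm}

\begin{cor}\label{cor}
Let $p=p_n\ge\log n$ and $B_n\ge3$.

(i) For $\mathcal C^*$ exclude $\alpha=1/2-1/q$. For $\mathcal C^\diamond$ exclude $\alpha=1/2$ and $\alpha=1<\nu$. Then
\[
\sup_{\mathcal C(B_n)}\rho_n\to0\quad\Longleftrightarrow\quad\sup_{\mathcal C(B_n)}\rho_n^{\mathcal R}\to0\quad\Longleftrightarrow\quad B_nr_n\to0 .
\]

(ii) Let $B_n=B$ be fixed and $\log p\asymp n^c$ with $c>0$. For every $\alpha>0$, the GA holds uniformly over $\mathcal C^\diamond(B)$ if and only if $c<c^\diamond$. It holds uniformly over $\mathcal C^*(B)$ if and only if $c<\gamma/(1+\gamma)$.
\end{cor}

For $\ell\le\sqrt n$ the corollary is immediate from the theorems and \eqref{rhod}. For larger $\ell$ we have $r_n\ge1$. The suprema are then bounded away from zero, because they are nondecreasing in $p$.

For example, take bounded norms, $\alpha>1/2$ and $\nu=1/2$. The exact condition is $(\log p)^3\log n=o(n)$. For $\alpha\ge1$ and $\nu=1$ it is $(\log p)^3(\log n)^2=o(n)$.

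\begin{rmk}[Comparison with the earlier polynomial moment conditions]
Under Assumption \ref{ass}, Theorem \ref{th:poly} contains Theorem 3.2 of \citet{ZW} and extends it from $q\ge4$ to $q>2$. That theorem is stated in terms of $\Theta=\min(\Upsilon_{q,\alpha},\ \ell\,\||X_\cdot|_\infty\|_{q,\alpha})$, and it imposes two conditions in each case.

For $\alpha>1/2-1/q$ its first condition is $\Theta(\log pn)^{3/2}=o(n^\gamma)$. This alone makes one of our bounds vanish, so the second condition can be dropped.

For $\alpha<1/2-1/q$ its first condition is $\Theta\sqrt\ell=o(n^\alpha)$. If $\Theta\ne\Upsilon_{q,\alpha}$, this makes the bound in (i) vanish. If $\Theta=\Upsilon_{q,\alpha}$, then $\ell=O(\log n)$ since $\Upsilon_{q,\alpha}\ge p^{1/q}$. The second condition implies $\Psi_{2,\alpha}^{4+1/\alpha}=o(n)$. By H\"older's inequality, $\Psi_{q',\alpha}=O(n^{\alpha-\delta})$ for $2<q'<q$ and some $\delta>0$, and the bound in (ii) vanishes.
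\end{rmk}

\begin{rmk}[What is not settled]
Outside the excluded values of $\alpha$, the theorems give the exact order of the worst-case $d_n$ and the exact condition for $\rho_n\to0$. They do not give the exact rate of $\rho_n$: its worst case is only shown to lie between $\min(1,Br_n)$ and $(Br_n)^{1/2}$. Well inside their range of validity, the bounds of \citet{JPW} for $\rho_n^{\mathcal R}$ can be smaller than ours. At the excluded values of $\alpha$, our necessary and sufficient conditions differ by a factor of at most $\log n$. We make no claim of sharpness for Theorem \ref{th:poly}(ii).
\end{rmk}

\section{Comparison inequalities under dependence}\label{sec:ineq}

Call a sequence $(M_i)$ of random vectors \emph{$\kappa$-local} if it is a finite sum $M_i=\sum_m\Delta_{i,m}$, where $\Delta_{i,m}$ is a function of $\eps_{i-m+1},\dots,\eps_i$ and
\[
|\Delta_{i,m}|_\infty\le\beta_m,\qquad\sum_m\sqrt m\,\beta_m\le\kappa .
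\]
Put $M_{i,m}=\E(M_i\mid\eps_{i-m+1},\dots,\eps_i)$ and $M_{i,1/2}=0$. Then $|M_{i,m}-M_{i,m/2}|_\infty\le2\sum_{m'\ge m}\beta_{m'}$. After replacing $\kappa$ by $7\kappa$, we may therefore use the \emph{canonical} decomposition $\Delta_{i,m}=M_{i,m}-M_{i,m/2}$. For this choice both $M_{i,m}$ and $\Delta_{i,m}$ have covariance at most $\Cov(M_i)$ in the positive semidefinite order.

\begin{thm}\label{th:mart}
Let $n\ge3$ and $p\ge\max(3,\log n)$. Let $(M_i)_{i\in\mathbb Z}$ be $\kappa$-local martingale differences in $\R^p$ with respect to $(\calF^i)$, with $\Cov(M_i)=\Sigma$ for all $i$. Let $Z\sim N(0,\Sigma)$. Then for every $x\in\R^p$,
\[
\Big|\E\max_{j\le p}\Big(x_j+\sum_{i=1}^nM_{ij}\Big)-\E\max_{j\le p}(x_j+\sqrt n\,Z_j)\Big|\le C\kappa\log p .
\]
\end{thm}

Nothing is assumed about $\Sigma$, and the bound does not grow with $n$. Several ideas in the proof have precedents. The smooth maximum is used as in \citet{CCK13}. The control of third derivatives through log-concavity and a Fisher information form, and the correction of the test function by an entropy term, appear in \citet{HC}, as described and extended by \citet{JPW}. The latter paper also identifies the weight $\sqrt m$ on dyadic scales. Our correction is the implicit change of variables \eqref{implicit}, and we handle the dependence through the identity \eqref{abel}.

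\subsection{An Exponential Inequality}

\begin{lem}\label{lem:bern}
Let $\xi_1,\dots,\xi_k$ be real $(1/50)$-local martingale differences, and let $V=\sum_i\E\xi_i^2$. Then $\E\exp(\sum_i\xi_i)\le e^{4V}$.
\end{lem}

\begin{proof}
Use the canonical decomposition, for which $\kappa=7/50$. Let $\Q$ have density proportional to $\exp(4\sum_i\xi_i^2)$, and let $\mathcal K$ be its relative entropy with respect to $\P$. Let $f_{i,m}$ be the density of its marginal on $\eps_{i-m+1},\dots,\eps_i$. The squared Hellinger distance is at most the relative entropy, and the latter is superadditive over disjoint sets of innovations. Splitting the indices $i$ into residue classes modulo $m$, we get $\sum_i\|f_{i,m}^{1/2}-1\|_2^2\le m\mathcal K$.

Put $T=\max_m\sum_i\E_\Q\xi_{i,m}^2$. Since $f-1=(\sqrt f-1)(\sqrt f+1)$, the Cauchy--Schwarz inequality gives
\[
\sum_i\E\big\{(f_{i,m}-1)(\xi_{i,m}^2-\xi_{i,m/2}^2)\big\}\le2\beta_m\sqrt{m\mathcal K}\,(\sqrt T+\sqrt V).
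\]
Summing over $m$ yields $T-V\le2\kappa\sqrt{\mathcal K}(\sqrt T+\sqrt V)$, so $T\le2V+8\kappa^2\mathcal K$. Hence
\[
\log\E\exp\Big(4\sum_i\xi_i^2\Big)\le4T-\mathcal K\le8V.
\]
Also $\E\exp(2\sum_i\xi_i-4\sum_i\xi_i^2)\le1$, because $e^{t-t^2}\le1+t$ for $|t|\le1/2$. The lemma follows from these two bounds by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Inequalities for the Smoothed Maximum}

Let $F(z)=\log\sum_je^{z_j}$ and, for $s>0$, let $u(z)=\E F(z+\sqrt sZ)$. At the point $z$ define
\[
\pi=\nabla u,\qquad H=\nabla^2u,\qquad J=\diag(\pi)^{-1}H,\qquad G=\diag(\pi)^{1/2}J .
\]
With $g=\nabla F(z+\sqrt sZ)$ we have $\pi=\E g$, a positive probability vector. The rows of $J$ are $\theta_j=\nabla\log\pi_j$. Moreover $J=\mathrm{Id}-P$, where $P_{jk}=\E(g_jg_k)/\pi_j$ is a Markov matrix that is self-adjoint and positive semidefinite on $L^2(\pi)$. Hence $\pi^\top J=0$, the spectrum of $J$ lies in $[0,1]$, and $J$ has norm at most $2$ on $L^1(\pi)$ and on $\ell_\infty$. Put
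\[
N_\pi(f)=\sum_j\pi_j(\cosh f_j-1),\qquad E(z,y)=N_\pi(2Jy).
\]
By convexity and Jensen's inequality,
\begin{equation}\label{EN}
E(z,y)\le N_\pi(4y).
\end{equation}
For a matrix or row vector $G$ write $|G|_\Sigma^2=\tr(G\Sigma G^\top)$.

\begin{lem}\label{lem:u}
Let primes denote values at $z+y$, and let $E=E(z,y)$. For all $w\in\R^p$,
\begin{gather}
s|\theta_j|_\Sigma^2\le2\log(1/\pi_j),\label{u1}\\
\sum_j(\pi_j'-\pi_j)^2/\pi_j\le2E,\qquad|\pi'-\pi-Hy|_1\le4E,\label{u2}\\
|(G'-G)w|_2^2\le C|w|_\infty^2E,\qquad s|G'-G|_\Sigma^2\le C(\ell E+p^{-3}).\label{u3}
\end{gather}
\end{lem}

\begin{proof}
Put $b_j(z,y)=\theta_j\cdot y-\log(\pi_j'/\pi_j)$. Each $\partial_jF$ is log-concave, and marginals of log-concave functions are log-concave \citep{Pre}. So $\pi_j$ is log-concave, and $b_j\ge0$. In the other direction,
\begin{equation}\label{bup}
b_j(z,w)\le|w|_\infty^2/2,\qquad b_j(z,s\Sigma w)\le s\,w^\top\Sigma w/2 .
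\end{equation}
Indeed, $\pi_j(z+tw)\exp(t^2|w|_\infty^2/2)$ is a mixture of log-convex functions of $t$, because $w^\top\nabla^2F\,w\le|w|_\infty^2$. The same is true of
\[
\pi_j(z+ts\Sigma w)\exp(t^2s\,w^\top\Sigma w/2)=\E\{g_j\exp(t\sqrt s\,w\cdot Z)\}.
\]
Both functions are therefore log-convex, and comparison with the tangent at $t=0$ gives \eqref{bup}. Taking $w=\theta_j$ in the second bound, and using $\pi_j(\cdot)\le1$, proves \eqref{u1}.

Next, $0\le b_j(z,y+w)=b_j(z,y)+(\theta_j-\theta_j')\cdot w+b_j(z+y,w)$. Insert \eqref{bup} and optimize over $w$. With $b_j=b_j(z,y)$ this gives
\begin{equation}\label{coco}
\{(\theta_j'-\theta_j)\cdot w\}^2\le2b_j|w|_\infty^2,\qquad s|\theta_j'-\theta_j|_\Sigma^2\le2b_j .
\end{equation}

Let $a=Jy$, so that $\pi_j'\le\pi_je^{a_j}$ and $\sum_j\pi_ja_j=0$. Since $e^t-1-t\le2(\cosh t-1)$,
\[
\sum_j\pi_j'b_j\le\sum_j(\pi_je^{a_j}-\pi_j')=\sum_j\pi_j(e^{a_j}-1-a_j)\le2E .
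\]
All summands here are nonnegative, so the second part of \eqref{u2} follows. The first part follows from $\sum_j\pi_j'^2/\pi_j\le\sum_j\pi_je^{2a_j}\le1+2E$.

Finally, row $j$ of $G'-G$ equals $\sqrt{\pi_j'}\,(\theta_j'-\theta_j)+(\sqrt{\pi_j'}-\sqrt{\pi_j})\theta_j$. Let $\eta_j=(\sqrt{\pi_j'}-\sqrt{\pi_j})^2$. By \eqref{u2}, both $\sum_j\eta_j$ and $\sum_j\eta_j^2/\pi_j$ are at most $2E$. Also
\[
\eta_j\log(1/\pi_j)=\eta_j\log(1/\eta_j)+\eta_j\log(\eta_j/\pi_j)\le4\ell\eta_j+p^{-4}+\eta_j^2/\pi_j .
\]
Together with \eqref{u1}, \eqref{coco} and $|\theta_j|_1\le2$, these bounds prove \eqref{u3}.
\end{proof}

Let $\lambda=\pm1/8$. Since $\log\pi$ is $2$-Lipschitz in $\ell_\infty$, the equation
\begin{equation}\label{implicit}
z+\lambda\log\pi(z)=x
\end{equation}
has a unique solution $z=z(x)$, which is smooth in $(x,s)$. Define
\[
v(x)=u(z(x)),\qquad A(x)=\nabla^2v(x),\qquad Q(x)=G(z(x)),\qquad D(x,y)=E(z(x),y).
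\]
The function $D(x,\cdot)$ is convex and even, and $D(x,ry)\le r^2D(x,y)$ for $|r|\le1$. If $|y|_\infty\le2$, then $D(x,y)\le C|Q(x)y|_2^2$.

\begin{lem}\label{lem:v}
For all $x,y,w\in\R^p$,
\begin{gather}
|v(x)-\E\max_j(x_j+\sqrt sZ_j)|\le2\ell,\qquad|A(x)w|_1\le2|Q(x)w|_2\le2|w|_\infty,\label{v1}\\
\sgn(\lambda)\{2\partial_sv(x)-\tr(A(x)\Sigma)\}\ge|Q(x)|_\Sigma^2/9,\label{v2}\\
|\{Q(x+y)-Q(x)\}w|_2^2\le C|w|_\infty^2D(x,y),\label{v3}\\
s|Q(x+y)-Q(x)|_\Sigma^2\le C\{\ell D(x,y)+p^{-3}\},\label{v4}\\
|\nabla v(x+y)-\nabla v(x)-A(x)y|_1\le CD(x,y),\label{v5}\\
|\{A(x+y)-A(x)\}w|_1\le C\{D(x,2y)+D(x,2w)+D(x+y,w)\}.\label{v6}
\end{gather}
\end{lem}

\begin{proof}
Unmarked quantities are evaluated at $z=z(x)$. Convexity and Jensen's inequality give
\[
\lambda\sum_j\pi_j\log\pi_j\le u(x)-u(z)\le\log\sum_j\pi_j^{1+\lambda},
\]
so $|u(x)-v(x)|\le\ell/8$. As $0\le F-\max\le\ell$, the first part of \eqref{v1} follows.

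Differentiate \eqref{implicit} in $x$ and in $s$, and use $\sum_j\pi_j\,d\log\pi_j=0$. This gives
\[
\nabla v=\pi,\qquad A=H(\mathrm{Id}+\lambda J)^{-1},\qquad2\partial_sv=\tr(H\Sigma).
\]
The rest of \eqref{v1} now follows from the spectral bound on $J$. So does \eqref{v2}, because $w^\top(H-A)w=\lambda\langle Jw,(\mathrm{Id}+\lambda J)^{-1}Jw\rangle_{L^2(\pi)}$.

Write $D=D(x,y)$. Let one prime denote values at $z'=z+y$, and two primes values at $z''=z(x+y)$. With $f=\log(\pi''/\pi)$ we have $z''=z'+h$, where $h=-\lambda f$. By \eqref{u2},
\[
N_{\pi'}(\log(\pi'/\pi))=\tfrac12\Big(\sum_j\pi_j'^2/\pi_j-1\Big)\le D .
\]
The function $(a,b)\mapsto a^2/b$ is convex, and $g_j''=g_j'e^{h_j}/\sum_kg_k'e^{h_k}$. Hence
\[
\sum_j\pi_j'^2/\pi_j''\le\E\sum_{j,k}g_j'g_k'\cosh(h_k-h_j)\le1+N_{\pi'}(2h),
\]
that is, $N_{\pi'}(\log(\pi''/\pi'))\le N_{\pi'}(f/4)/2$. By convexity, $N_{\pi'}(f/2)\le D/2+N_{\pi'}(f/4)/4$. In view of \eqref{EN},
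\begin{equation}\label{chain}
E(z',h)\le N_{\pi'}(f/2)\le D .
\end{equation}
Lemma \ref{lem:u} thus applies, with $E\le D$, to both steps $z\to z'$ and $z'\to z''$. The triangle inequality gives \eqref{v3} and \eqref{v4}, as well as
\begin{equation}\label{two}
\sum_j\pi_j(e^{f_j/2}-1)^2\le8D,\qquad|\pi''-\pi-Hy+\lambda H'f|_1\le8D .
\end{equation}

Let $\bar f$ be $f$ with its coordinates clipped to $[-1,1]$. By \eqref{chain} and \eqref{two}, each of
\[
\sum_j\pi_j'|f_j-\bar f_j|,\qquad\sum_j(\pi_j+\pi_j')\bar f_j^2,\qquad\sum_j\pi_j|e^{f_j}-1-\bar f_j|
\]
is at most $CD$. With $\mathrm{rem}(z,y)=\pi(z+y)-\pi(z)-H(z)y$ we have the identity
\begin{equation}\label{rem}
(H'-H)w=\mathrm{rem}(z,y+w)-\mathrm{rem}(z,y)-\mathrm{rem}(z+y,w).
\end{equation}
The proof of \eqref{u2} in fact gives $|\mathrm{rem}(z,y)|_1\le4N_\pi(Jy)$. Therefore $|\mathrm{rem}(z,y+\bar f)|_1\le2D+2E(z,\bar f)$. Using \eqref{EN}, we obtain $|(H'-H)\bar f|_1\le CD$ from \eqref{rem}.

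Consequently $|H'f-H(e^f-1)|_1\le CD$, and \eqref{two} becomes
\[
\|(\mathrm{Id}+\lambda J)(e^f-1)-Jy\|_{L^1(\pi)}\le CD .
\]
The inverse of $\mathrm{Id}+\lambda J$ has norm at most $4/3$ on $L^1(\pi)$, so \eqref{v5} follows. Finally, \eqref{v6} follows from \eqref{v5} and the analogue of \eqref{rem} for $v$.
\end{proof}

\subsection{Proof of Theorem \ref{th:mart}}

By homogeneity, assume that the canonical decomposition satisfies $\sum_m\sqrt m\beta_m\le\epsilon$, where $\epsilon$ is a small absolute constant. It suffices to obtain the bound $C\ell$. The constants $C$ below do not depend on $\epsilon$. We take $Z$ independent of the innovations and write $\|Y\|=(\E|Y|_2^2)^{1/2}$.

Fix $1\le a\le n$ and $r\in[0,1]$. Let $c_i=1$ for $1\le i<a$, $c_a=r$, and $c_i=0$ otherwise. Put
\[
W_b=x+\sum_{i\le b}c_iM_i\quad(b\le a),\qquad s_0=\ell/\epsilon^2,\qquad s=s_0+n-a+1-r^2 .
\]
The functions $v,A,Q,D$ are taken at this $s$. Let $\bar m$ be the largest dyadic integer not exceeding $\epsilon^2s/\ell$. Define
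\begin{gather*}
\zeta=\sum_{m>\bar m}\beta_m+(s\log n)^{-1/2},\qquad I=\|Q(W_a)Z\|,\qquad\varpi_b=2^{(a-b)/\bar m},\\
K=\zeta+\sup_{b\le a}\varpi_b^{-1}\max\Big\{\|Q(W_b)Z\|,\ \max_{b<i\le a}\|Q(W_b)M_i\|\Big\}.
\end{gather*}
By \eqref{v1}, $K$ is finite. We shall bound the error of one replacement step in terms of $K$, and then absorb it into the gain \eqref{v2}.

\medskip\noindent\emph{Step 1: moments of $D$.} Let $b\le a$ and $1\le k\le\bar m$. Let $Y=W_{b'}-W_b$ with $b\le b'\le\min(a,b+k)$, or let $Y=\sqrt kZ$. We claim that
\begin{equation}\label{step1}
\E D(W_b,2Y)\le Ck\varpi_b^2K^2 .
\end{equation}
Consider the first case. Condition on $\calF^b$, and evaluate $\pi_j$ and $\theta_j$ at $z(W_b)$. The variables $\xi_i=\pm4c_i\theta_j\cdot M_i$, $b<i\le b'$, are then $8\epsilon$-local martingale differences. By Lemma \ref{lem:bern},
\[
\E\{D(W_b,2Y)\mid\calF^b\}\le\sum_j\pi_j(e^{4V_j}-1),\qquad V_j=\sum_i\E(\xi_i^2\mid\calF^b).
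\]
The sum $\sum_{m\le i-b}\Delta_{i,m}$ is independent of $\calF^b$. The rest of $M_i$ is bounded by $\sum_{m>i-b}\beta_m$, and this sequence in $i$ has $\ell_2$ norm at most $\epsilon$. Thus $\sqrt{V_j}\le4\sqrt k|\theta_j|_\Sigma+8\epsilon$.

If $k|\theta_j|_\Sigma^2\le1$, then $e^{4V_j}-1\le CV_j$. These indices are covered by $\E\sum_j\pi_jV_j\le16k\varpi_b^2K^2$. If $k|\theta_j|_\Sigma^2>1$, then \eqref{u1} gives
\[
\pi_je^{4V_j}\le\pi_j^{1-200k/s}\le\pi_j^{1/2}\le e^{-s/(4k)}.
\]
Since $s/k\ge\ell/\epsilon^2$, such indices contribute at most $pe^{-s/(4k)}\le Ck/(p^3s)\le Ck\zeta^2$. The case $Y=\sqrt kZ$ is the same, with $V_j=16k|\theta_j|_\Sigma^2$.

\medskip\noindent\emph{Step 2: a bound for $K$.} We show that
\begin{equation}\label{step2}
K\le2I+C\zeta .
\end{equation}
For $b,b',k$ as in Step 1, \eqref{v4} and \eqref{step1} give
\begin{equation}\label{QZ}
\|\{Q(W_{b'})-Q(W_b)\}Z\|\le C(\ell k/s)^{1/2}\varpi_bK+C(p^3s)^{-1/2}.
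\end{equation}
Pass from $b$ to $a$ in steps of length $\bar m$, the last one possibly shorter. The weights decrease geometrically, so
\begin{equation}\label{QZ2}
\|Q(W_b)Z\|\le I+C\varpi_b(\epsilon K+\zeta).
\end{equation}

Now fix $b<i\le a$ and let $Y_m=W_{\min(b,i-m)}$, so that $Y_1=W_b$. For any matrix function $\Gamma$ and any dyadic $k$, summation by parts gives
\begin{multline}\label{abel}
\{\Gamma(Y_1)-\Gamma(Y_k)\}M_{i,k}\\
=\sum_{m\le k}\{\Gamma(Y_1)-\Gamma(Y_m)\}\Delta_{i,m}+\sum_{m<k}\{\Gamma(Y_m)-\Gamma(Y_{2m})\}M_{i,m}.
\end{multline}
In the first sum the vector factor is small. In the second it is independent of the matrix factor.

Take $\Gamma=Q$ and $k=\bar m$. By \eqref{v3} and \eqref{step1},
\begin{equation}\label{QD}
\|\{Q(Y_1)-Q(Y_m)\}\Delta_{i,m}\|\le C\sqrt m\,\beta_m\varpi_bK ,
\end{equation}
so the first sum has norm at most $C\epsilon\varpi_bK$. In each term of the second sum, independence allows us to replace $M_{i,m}$ by $Z$. By \eqref{QZ}, this sum has norm at most $C\epsilon\varpi_bK+C(\log n)(p^3s)^{-1/2}$. The last term is at most $C\zeta$, since $p\ge\log n$. Furthermore,
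\[
\|Q(Y_{\bar m})M_{i,\bar m}\|\le\|Q(Y_{\bar m})Z\|,\qquad\|Q(W_b)(M_i-M_{i,\bar m})\|\le\zeta .
\]
Hence $\|Q(W_b)M_i\|$ also obeys the bound \eqref{QZ2}. It follows that $K\le I+C\epsilon K+C\zeta$, which is \eqref{step2} for small $\epsilon$.

\medskip\noindent\emph{Step 3: increments of the Hessian.} Let $m\le\bar m$ and $a-\bar m\le b\le b'\le\min(a,b+m)$. Let $U$ be centered and independent of $(W_b,W_{b'})$, with $\Cov(U)\preceq\Sigma$. For a fixed vector $h$ we have $\E|h\cdot U|\le(h^\top\Sigma h)^{1/2}\le2\E|h\cdot Z|$. Apply this row by row, and then use \eqref{v6} with $w=\sqrt mZ$ and \eqref{step1}. We obtain
\begin{equation}\label{AU}
\E|\{A(W_{b'})-A(W_b)\}U|_1\le C\sqrt m\,K^2 .
\end{equation}

Next take $i=a$ and $b=a-1$, so that $Y_m=W_{a-m}$. By independence, $\|Q(Y_m)\Delta_{a,m}\|\le2K$. By \eqref{QD}, also $\|Q(Y_1)\Delta_{a,m}\|\le CK$. Use \eqref{v6} with $w=\sqrt m\Delta_{a,m}$, which satisfies $|w|_\infty\le1$. This gives
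\begin{equation}\label{AD}
\E|\{A(W_{a-1})-A(W_{a-m})\}\Delta_{a,m}|_1\le C\sqrt m\,K^2 .
\end{equation}
Insert \eqref{AU} and \eqref{AD} into \eqref{abel} with $\Gamma=A$, and sum the geometric series:
\begin{equation}\label{AM}
\E|\{A(W_{a-1})-A(W_{a-m})\}M_{a,m}|_1\le C\sqrt m\,K^2 .
\end{equation}

For a symmetric matrix $A$,
\[
M_a^\top AM_a=\sum_{m\le\bar m}\Delta_{a,m}^\top A(2M_{a,m}-\Delta_{a,m})+(M_a-M_{a,\bar m})^\top A(M_a+M_{a,\bar m}).
\]
Apply this with $A=A(W_{a-1})$, both to $M_a$ and to a copy $\widetilde M_a$ built from independent innovations. By \eqref{v1}, the last term has expectation $O(\zeta K)$ in both cases. In the $m$th term replace $A(W_{a-1})$ by $A(W_{a-m})$. By \eqref{AU}--\eqref{AM} this costs $O(\beta_m\sqrt mK^2)$. After the replacement the two expectations agree, by independence. Therefore
\[
|\E\{M_a^\top A(W_{a-1})M_a\}-\E\{\widetilde M_a^\top A(W_{a-1})\widetilde M_a\}|\le C\epsilon K^2+C\zeta K .
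\]
By \eqref{AU} with $m=1$, the second expectation is within $C\epsilon K^2$ of $\E\tr(A(W_a)\Sigma)$.

\medskip\noindent\emph{Step 4: summation.} Let $\varphi_a(r)=\E v(W_a)$, where both $W_a$ and $s$ depend on $r$. Then
\[
\varphi_a'(r)=\E\{M_a\cdot\nabla v(W_a)\}-2r\,\E\,\partial_sv(W_a).
\]
We have $\E\{M_a\cdot\nabla v(W_{a-1})\}=0$. By \eqref{v5}, the first term therefore equals $r\,\E\{M_a^\top A(W_{a-1})M_a\}+O(r^2\epsilon K^2)$. Step 3, \eqref{v2} and \eqref{step2} now give, for small $\epsilon$,
\[
\sgn(\lambda)\varphi_a'(r)\le r(C\epsilon K^2+C\zeta K-I^2/9)\le Cr\zeta^2 .
\]
Integrate over $r$ and sum over $a$. Displaying the dependence on $s$, we find
\[
\sgn(\lambda)\Big\{\E v_{s_0}\Big(x+\sum_{i=1}^nM_i\Big)-v_{s_0+n}(x)\Big\}\le C\int_{s_0}^{s_0+n}\zeta(s)^2\,ds\le C\ell .
\]
The last bound follows from Minkowski's inequality, because $\beta_m$ enters $\zeta(s)$ only for $s<m\ell/\epsilon^2$. To finish, use \eqref{v1} and $\sqrt{s_0}\,\E|Z|_\infty\le C\ell$. The two signs of $\lambda$ give the two directions of the theorem.\qed

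\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorems \ref{th:poly} and \ref{th:exp}}\label{sec:upper}

We first verify \eqref{rhod}. Let $g(x)=\max_j\max(a_j-x_j,x_j-b_j)$. Since all $\sigma_{jj}\ge1$, Nazarov's inequality \citep[Lemma A.1]{CCK17} gives $\P(|g(Z)|\le\eta)\le C\eta\sqrt\ell$. The indicator of $\{g>0\}$ lies between $\{g_+-(g-\eta)_+\}/\eta$ and $\{(g+\eta)_+-g_+\}/\eta$, and each positive part here is of the form $f_{a,b}$. Passing to general rectangles by monotone limits, we get $\rho_n^{\mathcal R}\le2d_n/\eta+C\eta\sqrt\ell$. Optimizing over $\eta$ proves \eqref{rhod}.

We shall use three known inequalities. For martingale differences $Y_i$, real and $\R^p$-valued respectively, and $r\ge2$,
\begin{equation}\label{mart}
\Big\|\sum_iY_i\Big\|_r^2\le r\sum_i\|Y_i\|_r^2,\qquad\E\Big|\sum_iY_i\Big|_\infty^2\le C\ell\sum_i\E|Y_i|_\infty^2 .
\end{equation}
These follow from the $2$-smoothness of the $L^r$ spaces; see \citet{Rio} and \citet{Pin}. For independent centered real $U_k$ and $q>2$, the Fuk--Nagaev inequality \citep{Nag} states that
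\begin{equation}\label{FN}
\P\Big(\Big|\sum_kU_k\Big|\ge x\Big)\le\frac{C\sum_k\E|U_k|^q}{x^q}+2\exp\Big(-\frac{cx^2}{\sum_k\E U_k^2}\Big).
\end{equation}
For i.i.d.\ real $U_k$, \citet[Corollary 1]{Lat} proved that
\begin{equation}\label{Lat}
\Big\|\sum_{k=1}^N|U_k|\Big\|_\ell\le C\sup\Big\{\frac\ell r\Big(\frac N\ell\Big)^{1/r}\|U_1\|_r:\ \max(1,\ell/N)\le r\le\ell\Big\}.
\end{equation}

We apply the martingale approximation of \citet{Gor} in reversed time. Let
\[
\calP_a=\E(\cdot\mid\eps_a,\eps_{a+1},\dots)-\E(\cdot\mid\eps_{a+1},\eps_{a+2},\dots),\qquad\xi_{a,h}=\calP_aX_{a+h}\quad(h\ge0).
\]
Then $\xi_{a,h}$ is a function of $\eps_a,\dots,\eps_{a+h}$, and $(\xi_{a,h})_a$ is a reverse martingale difference sequence. By Jensen's inequality, $\|\xi_{a,h,j}\|_q\le\delta_{h,q,j}$ and $\||\xi_{a,h}|_\infty\|_q\le\omega_{h,q}$. We have $X_i=\sum_h\xi_{i-h,h}$, and orthogonality gives $\Sigma=\Cov(\sum_h\xi_{0,h})$. Put
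\[
\Delta_{a,m}=\sum_{h:\ m/2<h+1\le m}\xi_{a,h},\qquad R=S_n-\sum_{m\le n}\sum_{a=1}^n\Delta_{a,m}.
\]
Then $\|\Delta_{a,m,j}\|_q\le2^\alpha m^{-\alpha}\|X_{\cdot j}\|_{q,\alpha}$, and likewise for the maximum norm. The terms of lag $h$ in $R$ form a sum of at most $2\min(h,n)$ martingale differences $\pm\xi_{a,h}$. By \eqref{mart} and the triangle inequality, for $r\ge2$,
\begin{align}
\|R_j\|_r&\lesssim\|X_{\cdot j}\|_{r,\alpha}\sum_{m\le n}m^{-\alpha}\min(m,\sqrt{rm}),\label{R1}\\
\E|R|_\infty&\lesssim\||X_\cdot|_\infty\|_{2,\alpha}\sqrt\ell\sum_{m\le n}m^{1/2-\alpha}.\label{R2}
\end{align}

Choose truncation levels $\beta_m\ge0$, with $\beta_m=0$ for $m>n/\ell$. Clip the coordinates of $\Delta_{a,m}$ to $[-\beta_m,\beta_m]$, apply $\calP_a$, and call the result $\Delta'_{a,m}$. Let $\Delta''_{a,m}=\Delta_{a,m}-\Delta'_{a,m}$. Then
\[
|\Delta'_{a,m}|_\infty\le2\beta_m,\qquad\|\Delta''_{a,m,j}\|_r\le2\|(|\Delta_{a,m,j}|-\beta_m)_+\|_r,
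\]
and the second bound also holds for the maximum norm. Put $T_m=\sum_{a=1}^n\Delta''_{a,m}$ and $\tau_m=\max_j\|\Delta''_{0,m,j}\|_2$.

\begin{lem}\label{lem:red}
We have
\begin{equation}\label{red}
\sqrt n\,d_n\lesssim\ell\sum_m\sqrt m\,\beta_m+\sqrt{n\ell}\sum_m\tau_m+\sum_{m\le n}\E|T_m|_\infty+\E|R|_\infty .
\end{equation}
Moreover, for $m\le n$ let $N=\lceil n/m\rceil$, and let $U_k$ be i.i.d.\ copies of $\sum_{a=1}^m\Delta''_{a,m}$. Then $\E|T_m|_\infty\le2\,\E|\sum_{k\le N}U_k|_\infty$.
\end{lem}

\begin{proof}
Let $M_a=\sum_m\Delta'_{a,m}$ and $Z'\sim N(0,\Cov(M_0))$. Apply Theorem \ref{th:mart} in reversed time to the vectors $(M_a,-M_a,0)\in\R^{2p+1}$. It bounds $d(\sum_{a=1}^nM_a,\sqrt nZ')$ by the first term of \eqref{red}. Let $(Z,Z')$ be jointly Gaussian with the covariance of $(\sum_m\Delta_{0,m},M_0)$. Then $\E|Z-Z'|_\infty\lesssim\sqrt\ell\sum_m\tau_m$. Since $S_n-\sum_{a=1}^nM_a=\sum_{m\le n}T_m+R$, we get \eqref{red}.

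By Jensen's inequality, $\E|T_m|_\infty$ does not decrease when the number of summands is raised to $2Nm$. Cut the longer sum into blocks of length $m$. The odd blocks are independent, and so are the even blocks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:poly}]
Write $t_m=\min(1,m\ell/n)$.

(i) Let $B=\||X_\cdot|_\infty\|_{q,\alpha}$, and take $\beta_m=Bm^{-\alpha}t_m^{-1/q}$ for $m\le n/\ell$. Since $\E(Y-\beta)_+^2\le\beta^{2-q}\E Y^q$ for $Y\ge0$,
\[
\||\Delta''_{0,m}|_\infty\|_2\lesssim Bm^{-\alpha}t_m^{1/2-1/q}\qquad\text{for all }m .
\]
By \eqref{mart} and \eqref{R2}, each of the four terms in \eqref{red} is at most a multiple of
\[
B\sqrt{n\ell}\sum_mm^{-\alpha}t_m^{1/2-1/q}.
\]
The sum is $O((\ell/n)^\gamma)$, with an additional factor $\log n$ if $\alpha=1/2-1/q$.

(ii) Take $\beta_m=\Psi_{q',\alpha}m^{-\alpha}t_m^{-1/q'}$ for $m\le n/\ell$. As in (i), the first two terms of \eqref{red} are $O(\Psi_{q',\alpha}\sqrt{n\ell}(\ell/n)^\gamma)$. By \eqref{mart}, $\|U_{kj}\|_q\lesssim m^{1/2-\alpha}\|X_{\cdot j}\|_{q,\alpha}$. Sum \eqref{FN} over $j$ and integrate over $x$ to obtain
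\[
\E|T_m|_\infty\lesssim\Upsilon_{q,\alpha}(n/m)^{1/q}m^{1/2-\alpha}+\sqrt{n\ell}\,\tau_m .
\]
The first terms on the right sum to $O(\Upsilon_{q,\alpha}n^{1/2-\gamma})$. By \eqref{R1}, the same bound holds for $\E|R|_\infty\le(\sum_j\|R_j\|_q^q)^{1/q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exp}]
The bound \eqref{red} does not use the lower bound on $\sigma_{jj}$, so by homogeneity we may assume $\Phi_{\psi_\nu,\alpha}=1$. For $m\le n/\ell$ put
\[
t_m=m\ell/n,\qquad q_m=2+2\log(1/t_m),\qquad\beta_m=e\,2^\alpha m^{-\alpha}q_m^\nu .
\]
For $r\le q_m$, Markov's inequality at order $q_m$ gives
\[
\E(|\Delta_{0,m,j}|-\beta_m)_+^r\le\beta_m^re^{-q_m}\le\beta_m^rt_m^2 .
\]
Hence $\sqrt{n\ell}\,\tau_m\le2\ell\sqrt m\beta_m$. By \eqref{mart}, also $\|U_{kj}\|_r\le2\sqrt{rm}\,\beta_mt_m^{1/r}$ for $1\le r\le q_m$; for $r<2$ use the case $r=2$. These values of $r$ contribute $O(\ell\sqrt m\beta_m)$ to the supremum in \eqref{Lat}.

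If $r>q_m$, or if $n/\ell<m\le n$, then $(N/\ell)^{1/r}\lesssim1$, and we use $\|U_{kj}\|_r\lesssim m^{-\alpha}r^\nu\min(m,\sqrt{rm})$. Since $\E|Y|_\infty\le e\max_j\|Y_j\|_\ell$ for any random vector $Y$ in $\R^p$, we obtain
\[
\E|T_m|_\infty\lesssim\ell\sqrt m\,\beta_m+\ell m^{-\alpha}\sup_{\max(1,\ell/N)\le r\le\ell}r^{\nu-1}\min(m,\sqrt{rm}).
\]
The function under the supremum is a power of $r$ on each side of $r=m$. The supremum is therefore attained at the left endpoint, at $r=m$, or at $r=\ell$.

Use also \eqref{R1} with $r=\ell$, and $\tau_m\lesssim m^{-\alpha}$ for $m>n/\ell$. Then $\sqrt n\,d_n\lesssim E_1+E_2+E_3+E_4$, where
\begin{align*}
E_1&=\ell\sum_{m\le n/\ell}m^{1/2-\alpha}q_m^\nu,&
E_2&=\sqrt{n\ell}\sum_{n/\ell<m\le n}m^{-\alpha}\Big(\frac{m\ell}n\Big)^\nu\asymp\ell\Big(\frac n\ell\Big)^{1/2-\alpha}\Lambda,\\
E_3&=\ell\sum_{m\le\ell}m^{\nu-\alpha}=\ell\Lambda,&
E_4&=\ell^\nu\sum_{m\le n}m^{-\alpha}\min(m,\sqrt{\ell m}).
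\end{align*}
Note that $\Lambda\gtrsim\max(1,\ell^{\nu-\alpha})$.

If $\alpha<1/2$, then $E_1\lesssim\ell(n/\ell)^{1/2-\alpha}$ and $E_4\lesssim\ell^{\nu+1/2}n^{1/2-\alpha}$. All four terms are then $O(E_2)$.

If $\alpha>1/2$, then $E_1\lesssim\ell(\log n)^\nu$, $E_2\lesssim E_3$ and $E_4\lesssim\ell^\nu\sum_{m\le\ell}m^{1-\alpha}$. The last expression is $O(\ell^\nu+\ell\Lambda)$ unless $\alpha=1<\nu$, in which case it is $O(\ell^\nu\log\ell)$.

If $\alpha=1/2$, then $E_1\lesssim\ell(\log n)^{\nu+1}$ and $E_2+E_3+E_4\lesssim\ell\Lambda\log n$.

Multiplying by $\sqrt{\ell/n}$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:lower}}

Let $p_1=\lfloor\sqrt{p/2}\rfloor$, which is large when $n$ is large. In this subsection ``norm'' means the norm that defines $\mathcal C$. The next lemma adds a small independent shift to a leading maximum, a device used for independent vectors by \citet{CCKK}.

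\begin{lem}\label{lem:shift}
Let $(V_i)$ be a centered process of the form \eqref{model} in $\R^{p_1}$, with norm at most $C_1$. Suppose that its coordinates have a common long-run variance $\sigma^2$, and that for some $x>0$,
\begin{equation}\label{sep}
\P\Big(\Big|\sum_{i=1}^nV_i\Big|_\infty\ge x\Big)\ge0.9,\qquad\sigma\sqrt{n\ell}\le x/4 .
\end{equation}
Then the bounds of Theorem \ref{th:lower} hold with $x\sqrt{\ell/n}$ in place of $r_n$, with constants depending only on $C_1$.
\end{lem}

\begin{proof}
Let $\zeta_{ij}$ be i.i.d.\ symmetric signs, independent of $(V_i)$. For $0\le t\le B/(3C_1)$, let $X_i$ have the coordinates $\pm\zeta_{ij}+tV_{ik}$, $j,k\le p_1$, repeated as needed to reach dimension $p$. Its norm is at most $2+B/3\le B$. All its long-run variances equal $1+t^2\sigma^2$. Thus it belongs to $\mathcal C(B)$, and $D_0$ is a multiple of the identity.

We have $|S_n|_\infty/\sqrt n=A+tU$, where $A=n^{-1/2}\max_j|\sum_i\zeta_{ij}|$ and $U=n^{-1/2}|\sum_iV_i|_\infty$ are independent. Likewise $|Z|_\infty=A^*+tU^*$, with the Gaussian counterparts of $A$ and $U$. By \eqref{sep},
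\[
\E U\ge0.9x/\sqrt n,\qquad\E U^*\le\sigma\sqrt{2\ell}\le0.36x/\sqrt n .
\]
Comparing $t=B/(3C_1)$ with $t=0$ gives $2\sup d_n\ge t(\E U-\E U^*)$. This is the bound for $d_n$.

The variable $A^*$ is the largest of $p_1$ independent absolute standard normal variables. By the Gumbel limit theorem, there is an interval of length $C_2/\sqrt\ell$ that contains $A^*+y$ with probability at least $0.9$, for every $y\in[0,\ell^{-1/2}]$. Let $\chi$ be the uniform distribution function on this interval, and let $h(y)=\E\chi(A^*+y)$. Then $0\le h'\le\sqrt\ell/C_2$ everywhere, and $h'\ge0.9\sqrt\ell/C_2$ on $[0,\ell^{-1/2}]$.

Choose $t$ so that $y_0:=tx/\sqrt n$ equals $\min\{\ell^{-1/2},Bx/(3C_1\sqrt n)\}$. The two processes with parameters $t$ and $0$ show that $\E\chi(A+tU)$ is within $\sup\rho_n$ of both $\E h(tU^*)$ and $\E h(tU)$. Hence
\[
2\sup\rho_n\ge\E h(tU)-\E h(tU^*)\ge(0.81-0.36)\,y_0\sqrt\ell/C_2 .\qedhere
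\]
\end{proof}

We now construct two families of processes that satisfy \eqref{sep}.

\medskip\noindent\emph{Rare large observations.} Let $V_{ik}=bI_i\eta_{ik}$, where all the variables $I_i$ and $\eta_{ik}$ are independent. Here $I_i$ is Bernoulli with mean $\ell/n$, and $\eta_{ik}\in\{0,\pm1\}$ is symmetric with $\P(\eta_{ik}\ne0)=\mu/\ell$. Let $x=bk_0$, where $k_0$ is an integer with $1\le k_0\le\ell/2$ and $\mu\le k_0^2/(16\ell)$. Then $\sigma\sqrt{n\ell}=b\sqrt{\mu\ell}\le x/4$.

With probability tending to one, $\ell/2\le\sum_{i\le n}I_i\le2\ell$. Given such a sequence $(I_i)$, the coordinate sums are independent. Each equals $x$ with probability at least $\{\mu/(4k_0)\}^{k_0}e^{-4\mu}$. This is at least $p^{-1/3}$, so that \eqref{sep} holds, for each of the choices
\[
\text{(a)}\ \ k_0=\lceil\delta\ell\rceil,\ \ \mu=k_0^2/(16\ell),\qquad\qquad\text{(b)}\ \ k_0=1,\ \ \mu=p^{-1/4}.
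\]
Here $\delta>0$ is a small absolute constant. The process is i.i.d.\ in time, so
\[
\||V_\cdot|_\infty\|_{q,\alpha}\le2b(\ell/n)^{1/q},\qquad\Phi_{\psi_\nu,\alpha}\le2b\sup_{r\ge2}r^{-\nu}(\mu/n)^{1/r}\lesssim b\{\log(n/\mu)\}^{-\nu}.
\]
With bounded norm we can therefore reach
\begin{equation}\label{x1}
x\asymp\ell(n/\ell)^{1/q}\ \text{ for }\mathcal C^*,\qquad x\asymp\ell(\log n)^\nu\ \text{ and }\ x\asymp\ell^\nu\ \text{ for }\mathcal C^\diamond .
\end{equation}

\medskip\noindent\emph{A drift seen at many scales.} Sums over dyadic windows were used for a scalar lower bound by \citet[Proposition 1.7]{JPW}. In our construction a window contributes only during a large deviation. Let $e_i$ be i.i.d.\ symmetric signs. Take $\kappa\ge4$, $0<\vartheta\le1$ and an integer $N\le n$ with $\ell/16\le N\vartheta^2\le\ell/8$. Put
\begin{gather*}
h_{i,m}=m^{-1/2}\sum_{i-m<k\le i}e_k,\qquad g(h)=(h-\kappa)_+^{2\nu+1},\qquad\mathcal M=\{m:\ 4\kappa^2/\vartheta^2\le m\le N\},\\
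V_{i1}=\sum_{m\in\mathcal M}m^{-\alpha-1/2}\{g(h_{i,m})-\E g(h_{i,m})\}.
\end{gather*}
The other coordinates are independent copies. We assume that $\mathcal M$ is not empty.

Replacing $e_0$ changes $h_{i,m}$ only for $0\le i<m$, and then by at most $2/\sqrt m$. The derivative $g'$ is nondecreasing, and $g'(h)\lesssim|h|^{2\nu}1\{h\ge\kappa\}$. Khintchine's inequality gives
\[
\sum_{i\ge k}\delta_{i,r,1}\lesssim r^\nu\sum_{m>k}m^{-\alpha},
\]
so $\Phi_{\psi_\nu,\alpha}\lesssim1$. For $\nu=0$ the bounds on the differences hold surely, and so $\||V_\cdot|_\infty\|_{q,\alpha}\lesssim1$ as well.

We have $\P(h_{i,m}\ge\kappa)\le e^{-\kappa^2/2}$, $\sigma\le\sum_i\delta_{i,2,1}$ and $\sqrt{n\ell}\le4n\vartheta$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{small}
\sigma\sqrt{n\ell}+n\sum_{m\in\mathcal M}m^{-\alpha-1/2}\E g(h_{0,m})\lesssim n\vartheta^{1+2\alpha}e^{-\kappa^2/8}.
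\end{equation}
Define
\[
x=\frac N4\sum_{m\in\mathcal M}m^{-\alpha-1/2}\Big(\frac{\vartheta\sqrt m}4\Big)^{2\nu+1}\asymp N\vartheta^{1+2\alpha}\sum_{m\in\mathcal M}(m\vartheta^2)^{\nu-\alpha}\gtrsim N\vartheta^{1+2\alpha}\kappa^{-2\alpha}.
\]
Suppose that $(n/N)\kappa^{2\alpha}e^{-\kappa^2/8}$ is below a small constant. Then the left side of \eqref{small} is at most $x/4$.

Let $\Q$ be the product law under which the signs $e_k$, $-N<k\le N$, have mean $\vartheta$, the other signs being unchanged. For $1\le i\le N$ and $m\in\mathcal M$, Chebyshev's inequality gives $\Q(h_{i,m}\ge\frac34\vartheta\sqrt m)\ge3/4$. On this event $g(h_{i,m})\ge(\vartheta\sqrt m/4)^{2\nu+1}$. Apply Markov's inequality to the total weight of the pairs $(i,m)$ for which the event fails. With $\Q$-probability at least $1/2$,
\[
\sum_{i=1}^n\sum_{m\in\mathcal M}m^{-\alpha-1/2}g(h_{i,m})\ge2x,
\]
and then $\sum_{i\le n}V_{i1}\ge x$. Now $\E(d\Q/d\P)^2=(1+\vartheta^2)^{2N}\le p^{1/4}$. By the Cauchy--Schwarz inequality, $\P(\sum_{i\le n}V_{i1}\ge x)\ge p^{-1/4}/4$. There are $p_1$ independent coordinates, so \eqref{sep} holds.

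First take $N=n$, $\vartheta^2=\ell/(8n)$ and $\kappa$ a large constant. This gives
\begin{equation}\label{x2}
x\asymp\ell(n/\ell)^{1/2-\alpha}\Lambda\ \text{ for }\mathcal C^\diamond,\qquad x\asymp\ell(n/\ell)^{1/2-\alpha}\ \text{ for }\mathcal C^*,
\end{equation}
where for $\mathcal C^*$ we use $\nu=0$.

Next take $N=\lfloor\ell/8\rfloor$, $\vartheta=1$ and $\kappa^2=16\log n$. We have $\sum_{m\le N}m^{\nu-\alpha}\asymp\Lambda$, and the terms with $m<4\kappa^2$ contribute $O((\log n)^\nu)$. There are two possibilities. Either $\Lambda\lesssim(\log n)^\nu$, and then \eqref{x1} already provides $x\gtrsim\ell\Lambda$. Or $\mathcal M$ is not empty and
\begin{equation}\label{x3}
x\asymp\ell\Lambda\ \text{ for }\mathcal C^\diamond .
\end{equation}
For either class, the largest of the values in \eqref{x1}, \eqref{x2} and \eqref{x3} satisfies $x\sqrt{\ell/n}\gtrsim r_n$. Theorem \ref{th:lower} now follows from Lemma \ref{lem:shift}.\qed

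\begin{thebibliography}{99}

\bibitem[Chang et~al.(2024)]{CCW}
J.~Chang, X.~Chen and M.~Wu.
Central limit theorems for high dimensional dependent data.
\emph{Bernoulli}, 30:712--742, 2024.

\bibitem[Chernozhukov et~al.(2013)]{CCK13}
V.~Chernozhukov, D.~Chetverikov and K.~Kato.
Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors.
\emph{Ann. Statist.}, 41:2786--2819, 2013.

\bibitem[Chernozhukov et~al.(2017)]{CCK17}
V.~Chernozhukov, D.~Chetverikov and K.~Kato.
Central limit theorems and bootstrap in high dimensions.
\emph{Ann. Probab.}, 45:2309--2352, 2017.

\bibitem[Chernozhukov et~al.(2026)]{CCKK}
V.~Chernozhukov, D.~Chetverikov, K.~Kato and Y.~Koike.
Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions.
arXiv:2611.21474, 2026.

\bibitem[Gordin(1969)]{Gor}
M.~I. Gordin.
The central limit theorem for stationary processes.
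\emph{Soviet Math. Dokl.}, 10:1174--1176, 1969.

\bibitem[He and Cheng(2026)]{HC}
He and Cheng.
Preprint, 2026. Cited from \citet{JPW}, reference [37].

\bibitem[Jirak et~al.(2026)]{JPW}
M.~Jirak, D.~Peer and W.~B. Wu.
Gaussian approximation for maxima under physical dependence.
arXiv:2612.26982, 2026.

\bibitem[Kock and Preinerstorfer(2023)]{KP}
A.~B. Kock and D.~Preinerstorfer.
A remark on moment-dependent phase transitions in high-dimensional Gaussian approximations.
arXiv:2310.12863, 2023.

\bibitem[Lata{\l}a(1997)]{Lat}
R.~Lata{\l}a.
Estimation of moments of sums of independent real random variables.
\emph{Ann. Probab.}, 25:1502--1513, 1997.

\bibitem[Lopes and Masini(2026)]{LM}
M.~E. Lopes and R.~Masini.
High-dimensional Gaussian and bootstrap approximation: near $1/\sqrt n$ rates with general covariance.
arXiv:2611.17923, 2026.

\bibitem[Nagaev(1979)]{Nag}
S.~V. Nagaev.
Large deviations of sums of independent random variables.
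\emph{Ann. Probab.}, 7:745--789, 1979.

\bibitem[Pinelis(1994)]{Pin}
I.~Pinelis.
Optimum bounds for the distributions of martingales in Banach spaces.
\emph{Ann. Probab.}, 22:1679--1706, 1994.

\bibitem[Pr\'ekopa(1973)]{Pre}
A.~Pr\'ekopa.
On logarithmic concave measures and functions.
\emph{Acta Sci. Math. (Szeged)}, 34:335--343, 1973.

\bibitem[Rio(2009)]{Rio}
E.~Rio.
Moment inequalities for sums of dependent random variables under projective conditions.
\emph{J. Theoret. Probab.}, 22:146--163, 2009.

\bibitem[Wu(2005)]{Wu05}
W.~B. Wu.
Nonlinear system theory: another look at dependence.
\emph{Proc. Natl. Acad. Sci. USA}, 102:14150--14154, 2005.

\bibitem[Zhang and Wu(2017)]{ZW}
D.~Zhang and W.~B. Wu.
Gaussian approximation for high dimensional time series.
\emph{Ann. Statist.}, 45:1895--1919, 2017. Statements are quoted from the arXiv version of August 2015.

\bibitem[Zhang and Cheng(2018)]{ZC}
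X.~Zhang and G.~Cheng.
Gaussian approximation for high dimensional vector under physical dependence.
\emph{Bernoulli}, 24:2640--2675, 2018.

\end{thebibliography}
\end{document}
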